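\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem*{TheoremA}{Theorem~A}
\newtheorem*{TheoremB}{Theorem~B}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}
\newcommand{\Gc}{\Gamma_{\mathrm{c}}}
\newcommand{\Cx}{\underline{\C}^\times}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\cBorn}{\mathrm{c}\mathcal{B}\mathrm{orn}}
\newcommand{\Mod}{\mathcal{M}\mathrm{od}}
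\newcommand{\AlgMrt}{\mathcal{A}\mathrm{lg}\mathcal{M}\mathrm{rt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[Fully dualizable bornological algebras]{Fully dualizable bornological algebras and\\ the Brauer group of a differentiable stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the fully dualizable objects of the Morita 2-category of non-unital complete bornological algebras, both over a point and in families over an arbitrary Lie groupoid. Over a point, they are the algebras that are Morita equivalent to $\C^n$, which answers a question of Aretz and Blohmann. Over a Lie groupoid $G$, they are, up to Morita equivalence, the twisted convolution algebras of gerbes on finite coverings, and the covering and the gerbe form a complete invariant. It follows that the group of invertible algebras is $H^2(G,\Cx)$, which for a proper groupoid is the entire third integral cohomology group. No norm, involution, approximate unit, or approximation property is assumed. The main step is to show that the two adjoints of the evaluation force the algebra to be generated by idempotents.
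\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Convolution assigns to a differentiable stack a non-unital complete bornological algebra, defined up to Morita equivalence. Aretz and Blohmann \cite{AB} have made this assignment into a symmetric monoidal 2-functor with values in the Morita 2-category of self-induced algebras. They note that every object of this 2-category has a dual and ask which objects are fully dualizable \cite[Section~7.8]{AB}. By the cobordism hypothesis \cite{Lurie,Pstragowski}, this amounts to asking for the extended two-dimensional framed field theories with this target. The question is more interesting in families. Over a manifold or a Lie groupoid, the fully dualizable algebras are the higher analogue of vector bundles, and the invertible ones form a Brauer group. There are two obstacles to a classification:

1.~The algebras have no unit. A fully dualizable unital algebra is finite dimensional, but the algebra of smoothing kernels on a manifold is fully dualizable as well. We cannot discard such examples, since bundles of matrix algebras on a manifold $X$ represent only the torsion classes of $H^3(X,\Z)$ \cite{GrothendieckBrauer}. Without a unit, it is not clear that a fully dualizable algebra has a single non-zero idempotent.

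2.~The usual analytic sources of idempotents are missing. A bornological algebra has no norm and no involution, and its elements can have empty spectrum. Its underlying space can fail the approximation property, in which case the trace of a nuclear operator is not well defined. This does happen for fully dualizable algebras (Example~\ref{ex:NoAP}).

We will show that dualizability by itself provides enough spectral theory to overcome both. Our first result answers the question of \cite{AB}.

\begin{TheoremA}[Theorem~\ref{thm:Point}]
A self-induced complete bornological algebra is fully dualizable if and only if it is Morita equivalent to $\C^n$ for some $n\geq 0$.
\end{TheoremA}

By an algebra over a Lie groupoid $G=(G_1\rightrightarrows G_0)$ we mean a self-induced complete bornological $\Cc(G_0)$-algebra with an action of $G$. We do not assume that it is locally trivial in any sense. Let $\Cx$ denote the sheaf of smooth $\C^\times$-valued functions. Our main result is the following.

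\begin{TheoremB}[Theorem~\ref{thm:Main}, Corollary~\ref{cor:Brauer}]
An algebra over a Lie groupoid $G$ is fully dualizable if and only if it is Morita equivalent to the twisted convolution algebra of a gerbe on a finite covering $Y$ of $G$. This gives a bijection between Morita classes of fully dualizable algebras and isomorphism classes of pairs $(Y,c)$ with $c\in H^2(G\ltimes Y,\Cx)$. The group of Morita classes of invertible algebras is
\begin{equation*}
  \Br(G)\cong H^2(G,\Cx)\,.
\end{equation*}
If $G$ is proper, then $\Br(G)\cong H^3(BG,\Z)$.
\end{TheoremB}

Theorem~B characterizes a class of groupoid convolution algebras in purely categorical terms: the covering, the gerbe, and their smooth structures are all recovered from the existence of two adjoints. It also shows that every gerbe on a differentiable stack, torsion or not, is represented by one global algebra.

The two adjoints play different roles in the proof. One of them makes the operators $m\mapsto amb$ nuclear, which gives every element a Riesz decomposition. The other one provides a bounded sequence of bimodule generators that is reproduced by an infinite matrix. Modulo the ideal generated by the idempotents, this matrix gives a Hilbert--Schmidt operator without non-zero eigenvalues that fixes the generators. So the idempotents generate the algebra.

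\subsection{Content}

Section~\ref{sec:Modules} sets up bornological modules over manifolds and Lie groupoids. In Section~\ref{sec:Morita} we spell out full dualizability and give a criterion for Morita equivalence. Section~\ref{sec:Gerbes} introduces the convolution algebras of gerbes. In Section~\ref{sec:Classification} we state and prove the main theorems. Its analytic core is Proposition~\ref{prop:Generate}. Section~\ref{sec:Applications} contains examples and determines the Lie groupoids whose convolution algebra is fully dualizable.

\subsection{Related Work}

The closest results are algebraic. For several notions of 2-vector space over a field, the fully dualizable objects were identified in \cite[Appendix~A]{BDSV}. To\"en \cite{Toen} related derived Azumaya algebras to non-torsion classes in \'etale cohomology. Stefanich \cite{Stefanich} proved that the fully dualizable cocomplete linear categories over a G-ring are given by gerbes on finite \'etale covers. Theorem~B is the analogue of his theorem in differential geometry, and we follow the plan of these two papers: find a finite projective generator at a point, extend it to a neighborhood, and glue. Their results concern the algebraic tensor product and do not apply to the completed one.

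The use of non-unital algebras for non-torsion classes goes back to Dixmier and Douady \cite{DD} and, in algebra, to Taylor \cite{Taylor,RT,HS}. The algebras in Theorem~\ref{thm:Point}~(iii) are built from completed versions of Taylor's elementary algebras. The $C^*$-algebraic Brauer group of a groupoid was computed in \cite{KMRW}; see also \cite{TXL}. There, the local existence of rank one projections is part of the definition. The algebras of Section~\ref{sec:Gerbes} are smooth versions of the ones in these papers, and bornological algebras of gerbes appear in \cite{BD}. A theory of 2-vector bundles glued from bundles of finite dimensional algebras is developed in \cite{KLW}.

On the analytic side, Riesz theory for elements $a$ of a Banach algebra with $m\mapsto ama$ compact is classical \cite{Alexander}. The observation that products of two nuclear operators have a spectral trace in any Banach space is due to Grothendieck \cite{GrothendieckTensor}. Passing from quasinilpotent compact operators to the algebra they generate is a theme of \cite{ST}. For Banach algebras, finiteness results that use only a diagonal in $A\hot A$ and an approximation property are discussed in \cite{Ozawa}.

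\subsubsection*{Prerequisites, notation}

We follow the terminology of \cite{AB}. Vector spaces are complex. Manifolds, including the arrow manifolds of Lie groupoids, are Hausdorff and second countable. All tensor products are underived, and we make no claim about derived Morita categories. Morita equivalence is denoted by $\simeq$.

\section{Bornological modules over Lie groupoids}
\label{sec:Modules}

\subsection{Bornological vector spaces}

Let $(\cBorn,\hot)$ be the category of complete convex bornological vector spaces. A subspace is \textbf{closed} if it contains the limits of its Mackey convergent sequences. It is \textbf{dense} if no proper closed subspace contains it. We will use the following standard facts \cite[Chapter~1]{MeyerBook}, \cite{MeyerGroups}, \cite[Sections~2 and 3]{AB}.
\begin{itemize}
\item[(B1)] The cokernel of $f:V\to W$ is $W/\overline{f(V)}$. The bounded sets of a quotient are the images of bounded sets. The tensor product preserves cokernels in each variable.
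\item[(B2)] Every bounded family $(t_\gamma)$ in $V\hot W$ can be written as $t_\gamma=\sum_{k=1}^\infty\lambda_{\gamma k}\,x_{\gamma k}\otimes y_{\gamma k}$, where $\lambda_{\gamma k}\geq0$, $\sum_k\lambda_{\gamma k}\leq1$, and the families $(x_{\gamma k})$ and $(y_{\gamma k})$ are bounded.
\item[(B3)] We have $\Cc(X)\hot\Cc(Y)\cong\Cc(X\times Y)$ and $\Cc(X)\hot\ell^2\cong\Cc(X,\ell^2)$. A convergent sequence in a Fr\'echet space is Mackey convergent.
\end{itemize}

\subsection{Modules over manifolds}

\begin{Definition}
A \textbf{module over} a manifold $X$ is a $C^\infty(X)$-module $V$ in $\cBorn$ such that for every bounded $D\subset V$ there is a $\chi\in\Cc(X)$ with $\chi v=v$ for all $v\in D$. The category of modules over $X$ is denoted by $\Mod(X)$.
\end{Definition}

These are the smooth $\Cc(X)$-modules of \cite{AB}, the inverse of the action being $v\mapsto\chi\otimes v$. The category $\Mod(X)$ is symmetric monoidal with tensor product $V\otimes W:=V\hot_{C^\infty(X)}W$ and unit $\one_X:=\Cc(X)$. We identify a vector bundle, always of finite rank, with its module $\Gc$ of compactly supported sections.

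A smooth map $f:S\to X$ defines the \textbf{pullback} $f^*V:=\one_S\hot_{C^\infty(X)}V$ and the \textbf{pushforward} $f_!:\Mod(S)\to\Mod(X)$, which is restriction of scalars. The pullback $V|_U$ to an open subset consists of the elements with compact support in $U$. The pullback $V_x$ to a point is a quotient of $V$, called the \textbf{fiber}. A \textbf{section} of $V$ over $U$ is a morphism $\one_U\to V|_U$. Every element of $V$ defines a section over $X$, and every section agrees near a given point with an element of $V$.

\begin{Lemma}
\label{lem:Operations}
Let $f:S\to X$ be a smooth map.
\begin{itemize}
\item[(i)] The functor $f^*$ is symmetric monoidal and compatible with the composition of maps. Both $f^*$ and $f_!$ preserve cokernels, and $f_!(V\otimes f^*W)\cong f_!V\otimes W$.
\item[(ii)] Modules and their morphisms glue along open covers. In particular, a morphism that is locally an isomorphism is an isomorphism.
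\item[(iii)] If $\rho:P\to X$ is a submersion, then $f^*\rho_!\cong(\pr_S)_!\,\pr_P^*$, where $\pr_S$ and $\pr_P$ are the projections of $S\times_XP$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from (B1) and the associativity of tensor products.

For (ii), we may assume that the cover $\{U_i\}$ is locally finite. Choose real functions $\chi_i$ supported in $U_i$ with $\sum_i\chi_i^2=1$. Compatible morphisms $g_i$ glue to $\sum_ig_i\chi_i^2$. If $V_i\in\Mod(U_i)$ are modules with a cocycle of isomorphisms $\phi_{ij}$, then $(\chi_i\chi_j\phi_{ij})$ is an idempotent endomorphism of $\bigoplus_iV_i$. The map $v\mapsto(\chi_j\phi_{ji}v)_j$ identifies $V_i$ with the restriction of its image to $U_i$.

For (iii), it suffices to show that $\one_S\hot_{C^\infty(X)}\one_P\to\one_{S\times_XP}$ is an isomorphism. By (ii) this can be checked locally on $P$, where $\rho$ is a projection $U\times\R^d\to U$. There it follows from (B3).
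\end{proof}

\subsection{Equivariant modules}

\begin{Definition}
A \textbf{module over} a Lie groupoid $G$ is a module $V$ over $G_0$ with an isomorphism $s^*V\to t^*V$ over $G_1$ that satisfies the cocycle condition over $G_1\times_{G_0}G_1$. The category of these modules is denoted by $\Mod(G)$.
\end{Definition}

Tensor products and cokernels in $\Mod(G)$ are computed in $\Mod(G_0)$. For a Lie group we obtain the smooth representations, which by \cite{MeyerGroups} are the smooth modules of the convolution algebra. The word ``locally'' will always refer to the manifold of objects, with the action of $G$ forgotten.

If $P$ is a $G$-manifold whose anchor $\rho:P\to G_0$ is a submersion, then Lemma~\ref{lem:Operations}~(iii) makes $\rho_!$ a functor $\Mod(G\ltimes P)\to\Mod(G)$. For two such manifolds, parts (i) and (iii) yield
\begin{equation}
\label{eq:Kunneth}
  \rho_!V\otimes\rho'_!V'\cong(\rho\times_{G_0}\rho')_!\bigl(\pr_1^*V\otimes\pr_2^*V'\bigr)\,.
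\end{equation}
We denote by $\Lambda$ the equivariant line bundle of half-densities along the fibers of $\rho$. Fiber integration is a morphism $\rho_!(\Lambda\otimes\Lambda)\to\one$ in $\Mod(G)$.

\section{The Morita 2-category over a Lie groupoid}
\label{sec:Morita}

\subsection{Dualizability}

An algebra $A$ in $\Mod(G)$ is \textbf{self-induced} if $A\otimes_AA\to A$ is an isomorphism. A left module $E$ is \textbf{smooth} if $A\otimes_AE\to E$ is an isomorphism, and likewise for right modules. Self-induced algebras, smooth bimodules, and their morphisms form the symmetric monoidal 2-category $\AlgMrt(G)$ \cite[Section~4]{AB}. We call its objects \textbf{algebras over $G$}. When $G$ is a point, this is the 2-category $\AlgMrt(\cBorn)$ of \cite{AB}. Pullback, and forgetting the action, are monoidal 2-functors.

The dual of $A$ is $A^\op$. Throughout the paper we write
\begin{equation*}
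  R:=A\otimes A^\op\,,\qquad M:=A\quad\text{with the left $R$-action}\quad(a\otimes b)m=amb\,.
\end{equation*}
Smooth left $R$-modules are the same as smooth $A$-$A$ bimodules. The $R$-$\one$ bimodule $M$ is the evaluation of the duality. An object of a symmetric monoidal 2-category is fully dualizable if and only if it has a dual whose evaluation has both adjoints \cite[Proposition~4.2.3]{Lurie}, \cite{Pstragowski}. So we may use the following definition.

\begin{Definition}
An algebra $A$ over $G$ is \textbf{fully dualizable} if there are:
\begin{itemize}
\item[(D1)] a smooth right $R$-module $N$, a morphism $\eta:\one\to N\otimes_RM$, and a bimodule morphism $\langle\ ,\ \rangle:M\otimes N\to R$ that satisfy the triangle identities;
\item[(D2)] a smooth right $R$-module $N'$, a bimodule morphism $\theta:R\to M\otimes N'$, and a morphism $(\ ,\ ):N'\otimes_RM\to\one$ that satisfy the triangle identities.
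\end{itemize}
It is \textbf{invertible} if $A\otimes B\simeq\one$ for some $B$, or equivalently, if $M$ is a Morita equivalence. The Morita classes of invertible algebras form the \textbf{Brauer group} $\Br(G)$.
\end{Definition}

Both properties are invariant under Morita equivalence and preserved by pullback. Conditions (D1) and (D2) say that $N'\dashv M\dashv N$. Since adjunctions compose,
\begin{equation*}
  Z:=N\otimes_RM
\end{equation*}
is a dualizable module with dual $N'\otimes_RM$.

\begin{Lemma}
\label{lem:AdjointLocal}
If a 1-morphism $T$ of $\AlgMrt(G)$ locally has a left (right) adjoint, then it has a left (right) adjoint in $\AlgMrt(G)$.
\end{Lemma}

\begin{proof}
Adjoints are preserved by pullback. They are unique up to a unique isomorphism that respects the unit and counit. Therefore the local adjoints, with their units and counits, glue to an adjoint $T'$ over $G_0$ by Lemma~\ref{lem:Operations}~(ii). The isomorphism $s^*T\cong t^*T$ induces an isomorphism $s^*T'\cong t^*T'$ for which the unit and counit are equivariant. It satisfies the cocycle condition by uniqueness.
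\end{proof}

Over a point, (B1) and (B2) allow us to lift $\eta$ to a series $\sum_i\lambda_i\,n_i\otimes m_i$ in $N\hot M$, where the $\lambda_i\geq0$ are summable and the sequences $(n_i)$ and $(m_i)$ are bounded. One of the triangle identities then reads
\begin{equation}
\label{eq:DualBasis}
  m=\sum_i\lambda_i\,\langle m,n_i\rangle\,m_i\qquad\text{for all }m\in M\,.
\end{equation}

\begin{Lemma}
\label{lem:Separable}
A fully dualizable algebra over a point is separable, that is, its multiplication $A\hot A\to A$ has a bimodule section.
\end{Lemma}

\begin{proof}
Since $A$ is self-induced, the $m_i$ have a bounded sequence of preimages $\tilde m_i\in A\hot A$. By \eqref{eq:DualBasis}, the $R$-linear map $m\mapsto\sum_i\lambda_i\langle m,n_i\rangle\tilde m_i$ is a section.
\end{proof}

\subsection{Morita contexts}

All Morita equivalences in this paper come from the following form of a classical argument.

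\begin{Lemma}
\label{lem:Context}
Let $A$ be an algebra over $G$; let $E$ be a smooth left and $F$ a smooth right $A$-module; let $\mu:E\otimes F\to A$ be a bimodule morphism that locally has bimodule sections. Then $B:=F\otimes_AE$ with the product
\begin{equation*}
  (y\otimes x)(y'\otimes x')=y\otimes\mu(x\otimes y')\,x'
\end{equation*}
is self-induced, and $E$ and $F$ are inverse Morita equivalences between $A$ and $B$.
\end{Lemma}

\begin{proof}
The algebra $B$ acts on $E$ by $x(y\otimes x')=\mu(x\otimes y)x'$ and on $F$ by $(y\otimes x)y'=y\mu(x\otimes y')$. Let $T:=E\otimes F$. Then $E\otimes_BF$ is the coequalizer of the maps $d_0=\mu\otimes\id$ and $d_1=\id\otimes\mu$ from $T\otimes_AT$ to $T$. We have $\mu d_0=\mu d_1$. Given a local section $\sigma$ of $\mu$, the map
\begin{equation*}
  h:T\cong A\otimes_AT\xrightarrow{\ \sigma\otimes\id\ }T\otimes_AT
\end{equation*}
satisfies $d_0h=\id$ and $d_1h=\sigma\mu$. So $\mu$ is locally a split coequalizer of $d_0$ and $d_1$. It follows that $\mu$ induces an isomorphism $E\otimes_BF\cong A$. From this we obtain $E\otimes_BB\cong(E\otimes_BF)\otimes_AE\cong E$, and in the same way $B\otimes_BF\cong F$. Finally, $B\otimes_BB\cong F\otimes_A(E\otimes_BB)\cong B$.
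\end{proof}

\begin{Definition}
An algebra $A$ over $G$ is \textbf{locally split} if every point of $G_0$ has a neighborhood $U$ with a Morita equivalence $A|_U\simeq\one_U^n$ for some $n\geq0$.
\end{Definition}

\begin{Proposition}
\label{prop:SplitDualizable}
A locally split algebra is fully dualizable.
\end{Proposition}

\begin{proof}
The algebra $\one_U^n$ is the pullback of $\C^n$, which is fully dualizable. So $M$ locally has both adjoints, and Lemma~\ref{lem:AdjointLocal} applies.
\end{proof}

\section{Convolution algebras of gerbes}
\label{sec:Gerbes}

\subsection{Gerbes on finite coverings}

A \textbf{finite covering} of $G$ is a $G$-manifold $Y$ whose anchor $Y\to G_0$ is a covering map with finite, possibly empty, fibers. We present gerbes as equivariant bundle gerbes \cite{Murray,MRSV}.

\begin{Definition}
A \textbf{gerbe} $(P,L)$ on $Y$ consists of a $G$-equivariant surjective submersion $P\to Y$, an equivariant line bundle $L$ on $P\times_YP$, and an equivariant associative isomorphism of line bundles
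\begin{equation*}
  L_{(u,v)}\otimes L_{(v,w)}\longrightarrow L_{(u,w)}\,.
\end{equation*}
Two gerbes $(P,L)$ and $(P',L')$ on $Y$ are \textbf{equivalent} if they are the restrictions of a gerbe defined on $P\sqcup P'\to Y$.
\end{Definition}

\begin{Remark}
\label{rmk:H2}
The equivalence classes of gerbes on $Y$ form the group $H^2(G\ltimes Y,\Cx)$. To compare with the usual description, let $q:W\to Y$ be the disjoint union of an open cover, and let
\begin{equation}
\label{eq:FreeP}
  P_W:=G_1\times^{s}_{G_0}W\longrightarrow Y\,,\qquad(g,w)\longmapsto g\cdot q(w)\,.
\end{equation}
This is a surjective submersion, which is equivariant for left multiplication. The action on $P_W\times_YP_W$ is free and proper, and the quotient is the pullback of the groupoid $G\ltimes Y$ to $W$. So a gerbe on $P_W$ is a $\C^\times$-central extension of this pullback groupoid, and equivalence of gerbes is Morita equivalence of extensions. Every gerbe $(P,L)$ is equivalent to one of this form, since local sections $W\to P$ extend to an equivariant map $P_W\to P$ along which we can pull back $L$. Morita classes of such extensions are classified by $H^2(G\ltimes Y,\Cx)$; see \cite{Giraud} and \cite[Section~4]{BX}, where $S^1$ can be replaced with $\C^\times$ without change. The sum of classes is represented by $(P\times_YP',L\boxtimes L')$.
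\end{Remark}

\subsection{Twisted convolution}

\begin{Definition}
The \textbf{convolution algebra} of a gerbe $(P,L)$ on $Y$ is
\begin{equation*}
  A(P,L):=\Gc\bigl(P\times_YP,\;L\otimes(\Lambda\boxtimes\Lambda)\bigr)\,,\qquad(a*b)(u,w)=\int_va(u,v)\,b(v,w)\,,
\end{equation*}
regarded as a module over $G$ by pushforward.
\end{Definition}

By \eqref{eq:Kunneth}, the product is a morphism in $\Mod(G)$. For $L$ trivial, this is the convolution algebra of the Lie groupoid $P\times_YP\rightrightarrows P$, written with half-densities.

\begin{Example}
\label{ex:TrivialGerbe}
Let $P\to Y=U\times\{1,\ldots,n\}$ be a surjective submersion and $J$ a line bundle on $P$. Then $E=\Gc(J\otimes\Lambda)$ and $F=\Gc(J^{-1}\otimes\Lambda)$ are modules of the algebra $\one_U^n=\Cc(Y)$. Integration over the fibers of $P\to Y$ is a bimodule morphism $\mu:E\otimes F\to\one_U^n$. Near any point of $U$, bump functions in a submersion chart over the $k$-th sheet give sections $\xi_k$ of $E$ and $\xi_k'$ of $F$ whose pairing is $1$ on that sheet. Then $(\chi_k)\mapsto\sum_k\chi_k\,\xi_k\otimes\xi_k'$ is a local bimodule section of $\mu$. By \eqref{eq:Kunneth}, the algebra of Lemma~\ref{lem:Context} is $A(P,L)$ for the gerbe $L_{(u,v)}=J_u^{-1}\otimes J_v$. We conclude that $A(P,L)\simeq\one_U^n$.
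\end{Example}

\begin{Proposition}
\label{prop:GerbeSplit}
The convolution algebra of every gerbe is self-induced and locally split.
\end{Proposition}

\begin{proof}
Over a small open set $U\subset G_0$, the covering $Y$ is trivial and $\pi:P\to Y$ has a section $\sigma$. Let $J_v:=L_{(\sigma\pi(v),v)}$. The product of the gerbe identifies $L_{(u,v)}$ with $J_u^{-1}\otimes J_v$, so we are in the situation of Example~\ref{ex:TrivialGerbe}. Being self-induced is a local property by Lemma~\ref{lem:Operations}~(ii).
\end{proof}

\section{Classification of fully dualizable algebras}
\label{sec:Classification}

\subsection{The main theorems}

\begin{Theorem}
\label{thm:Point}
For a self-induced complete bornological algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is fully dualizable.
\item[(ii)] $A\simeq\C^n$ for some $n\geq0$.
\item[(iii)] $A\cong\bigoplus_{k=1}^nE_k\hot F_k$ for complete bornological vector spaces with non-zero bounded pairings $F_k\times E_k\to\C$, where each summand has the product $(x\otimes y)(x'\otimes y')=(y,x')\,x\otimes y'$.
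\end{itemize}
\end{Theorem}

\begin{Theorem}
\label{thm:Main}
For an algebra $A$ over a Lie groupoid $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is fully dualizable.
\item[(ii)] $A$ is locally split.
\item[(iii)] $A\simeq A(P,L)$ for a gerbe $(P,L)$ on a finite covering $Y$ of $G$.
\end{itemize}
Moreover, $A(P,L)\simeq A(P',L')$ if and only if there is an isomorphism $Y\cong Y'$ of finite coverings under which the two gerbes are equivalent.
\end{Theorem}

\begin{Corollary}
\label{cor:Brauer}
There is an isomorphism of groups $\Br(G)\cong H^2(G,\Cx)$. If $G$ is proper, then $\Br(G)\cong H^3(BG,\Z)$.
\end{Corollary}

The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) of Theorem~\ref{thm:Main} are Propositions~\ref{prop:GerbeSplit} and~\ref{prop:SplitDualizable}. For the converse, we first construct idempotents and show that they generate every fully dualizable algebra over a point. This gives Theorem~\ref{thm:Point}. We then extend the idempotents from a fiber to a neighborhood. The action of $G$ enters only in the last step, Section~\ref{sec:Global}.

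\subsection{Proof of existence of idempotents}

An endomorphism $T$ of $V\in\Mod(X)$ will be called \textbf{nuclear} if
\begin{equation*}
  Tv=\sum_k\lambda_k\,f_k(v)\,x_k\,,
\end{equation*}
where the $\lambda_k\geq0$ are summable, $(x_k)$ is bounded in $V$, and $(f_k)$ is an equibounded sequence of morphisms $V\to\one_X$. Using (B3), we can then define morphisms
\begin{equation}
\label{eq:AlphaBeta}
\begin{aligned}
  \beta&:V\longrightarrow\Cc(X,\ell^2)\,,&\beta v&=\bigl(\lambda_k^{1/2}f_k(v)\bigr)_k\,,\\
  \alpha&:\Cc(X,\ell^2)\longrightarrow V\,,&\alpha(\chi\otimes\zeta)&=\chi\sum\nolimits_k\lambda_k^{1/2}\zeta_k\,x_k\,,
\end{aligned}
\end{equation}
which satisfy $\alpha\beta=T$. The composition $K:=\beta\alpha$ is multiplication by the matrix with entries $\lambda_k^{1/2}f_k(x_l)\lambda_l^{1/2}$. The functions $f_k(x_l)$ form a bounded subset of $\Cc(X)$. Therefore $K$ is a smooth function on $X$ with values in the Hilbert--Schmidt operators.

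\begin{Lemma}
\label{lem:VectorBundle}
Let $X$ be a manifold.
\begin{itemize}
\item[(i)] If a nuclear endomorphism is idempotent over an open set $U$, then its image over $U$ is a vector bundle.
\item[(ii)] Every dualizable object of $\Mod(X)$ is a vector bundle.
\item[(iii)] If $A$ is a fully dualizable algebra over $X$, then every $r\in R$ acts on $M$ as a nuclear endomorphism. If $e$ and $e'$ are idempotent sections of $A$ over $U$, then $eAe'$ is a vector bundle over $U$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Over $U$ we have $K^3=\beta T^2\alpha=K^2$. So $K^2$ is a smooth family of compact idempotents, and its image is a vector bundle. The maps $\alpha$ and $\beta$ restrict to inverse isomorphisms between the images of $K^2$ and $T$.

(ii) Let $\chi\in\Cc(X)$. By (B1) and (B2), the image of $\chi$ under the coevaluation is a series $\sum_k\lambda_kx_k\otimes f_k$. By the triangle identity, multiplication by $\chi$ is nuclear. Now apply (i) to the interior of $\{\chi=1\}$.

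(iii) In the same way we write $\theta(r)=\sum_k\lambda_kx_k\otimes f_k$. The triangle identity of (D2) gives
\begin{equation}
\label{eq:Nuclear}
  rm=\sum_k\lambda_k\,(f_k,m)\,x_k\,.
\end{equation}
The second statement follows from (i) applied to $r=\chi e\otimes\chi e'$ with $\chi\in\Cc(U)$.
\end{proof}

\begin{Lemma}
\label{lem:Riesz}
Let $A$ be a fully dualizable algebra over $X$.
\begin{itemize}
\item[(i)] If $X$ is a point, then for every $a\in A$ and $\delta>0$ there is an idempotent $e\in A$ such that the sequence $\delta^{-k}(a^{2k}-a^{2k}e)$, $k\geq1$, is bounded.
\item[(ii)] Every idempotent $\epsilon\in A_x$ extends to an idempotent section on a neighborhood of $x$.
\end{itemize}
\end{Lemma}

\begin{proof}
We first set up a functional calculus. Let $a\in A$ and $c:=a^2$. Factor the nuclear operator $Tm=ama$ as in \eqref{eq:AlphaBeta}. Let $\Omega\subset\C$ be a finite union of open discs with disjoint closures, one of which, $\Omega_0$, is centered at $0$. Let $\Omega_1$ be the union of the others. Suppose that $\Omega$ contains the spectrum of $K(y)$ for all $y$ in an open set $U$. The holomorphic functional calculus $h\mapsto h(K)$ is a continuous linear map from $\Hol(\Omega)$ to the smooth operator valued functions on $U$. We define the section
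\begin{equation*}
  \Phi(h):=a\cdot\alpha\bigl(h(K)\,\beta a\bigr)
\end{equation*}
of $A$ over $U$. For each $\chi\in\Cc(U)$, the map $h\mapsto\chi\Phi(h)\in A$ is bounded, so it sends convergent sequences to Mackey convergent sequences. Since $\alpha K^k\beta a=T^{k+1}a=a^{2k+3}$, we have $\Phi(h)=c^2h(c)$ for every polynomial $h$. The polynomials are dense in $\Hol(\Omega)$ by Runge's theorem. It follows that
\begin{equation*}
  \Phi(h)\,\Phi(h')=\Phi(z^2hh')\qquad\text{for all }h,h'\in\Hol(\Omega)\,.
\end{equation*}
Hence $e:=\Phi(z^{-2}1_{\Omega_1})$ is idempotent, and
\begin{equation}
\label{eq:SmallPart}
  c^{k+2}-c^{k+2}e=\Phi(z^k1_{\Omega_0})\,.
\end{equation}

(i) The operator $K$ is compact. So we can choose $\Omega_0$ of radius at most $\delta$ with no eigenvalue on its boundary, and cover the finitely many eigenvalues outside of it by small discs. The functions $\delta^{-k}z^k1_{\Omega_0}$ are bounded in $\Hol(\Omega)$, so the claim follows from \eqref{eq:SmallPart}.

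(ii) Let $a\in A$ be a preimage of $\epsilon$. Then $T$ is idempotent on $A_x$, so $K(x)^3=K(x)^2$ and the spectrum of $K(x)$ lies in $\{0,1\}$. Let $\Omega_0$ and $\Omega_1$ be the discs of radius $1/3$ around $0$ and $1$. Their union contains the spectrum of $K(y)$ for all $y$ near $x$. The value of $\Phi(h)$ at $x$ is $h(1)\epsilon$ for polynomials, hence for all $h$. So $e$ extends $\epsilon$.
\end{proof}

\subsection{Proof that the idempotents generate}

We will use Lidskii's theorem: the trace of a trace class operator on a Hilbert space is the sum of its eigenvalues \cite[Chapter~3]{Simon}. We also use that a Hilbert--Schmidt operator $K$ with $\Tr K^n=0$ for all $n\geq2$ has no non-zero eigenvalue. Indeed, the Fredholm determinant $\det(1-zK^2)$ is then identically $1$.

\begin{Proposition}
\label{prop:Generate}
Let $A$ be a fully dualizable algebra over a point. Then the idempotents of $A$ generate a dense ideal.
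\end{Proposition}

\begin{proof}
Let $I$ be the closure of this ideal. It is an $R$-submodule of $M$ by (B2). Let $\bar M:=M/I$, and denote classes modulo $I$ by a bar. We have to show that $\bar M=0$.

In the first step, we show that \emph{an elementary tensor $a\otimes b\in R$ has no non-zero eigenvalue on $\bar M$}. By Lemma~\ref{lem:Riesz}~(i), the sequences $C^k\bar a^k$ and $C^k\bar b^k$ are bounded in the algebra $A/I$ for every $C>0$. If $\bar a\bar m\bar b=z\bar m$ with $z\neq0$, then the sequence $2^k\bar m=(2/z)^k\bar a^k\bar m\bar b^k$ is bounded. Since $\bar M$ is separated, $\bar m=0$.

In the second step, we write the generators $m_i$ of \eqref{eq:DualBasis} as a fixed point. The elements $p_{ji}:=\langle m_j,n_i\rangle$ form a bounded family in $R$. By (B2),
\begin{equation*}
  p_{ji}=\sum_k\nu_{jik}\,r_{jik}\,,\qquad\nu_{jik}\geq0\,,\qquad\sum_k\nu_{jik}\leq1\,,
\end{equation*}
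for a bounded family of elementary tensors $r_{jik}$. For a triple $\gamma=(j,i,k)$, we write $j_\gamma:=j$, $i_\gamma:=i$, and $w_\gamma:=\lambda_j\lambda_i\nu_{jik}$. Then $\sum_\gamma w_\gamma<\infty$. Applying \eqref{eq:DualBasis} twice, we obtain
\begin{equation}
\label{eq:FixedPoint}
  m_h=\sum_\gamma w_\gamma\;p_{hj_\gamma}\,r_\gamma\,m_{i_\gamma}\qquad\text{for all }h\,.
\end{equation}
The series converges absolutely in the Banach space spanned by a bounded disk.

In the third step, we factor the $r_\gamma$ through Hilbert spaces. The family $\theta(r_\gamma)$ is bounded in $M\hot N'$. By (B2), we have $\theta(r_\gamma)=\sum_l\kappa_{\gamma l}\,x_{\gamma l}\otimes f_{\gamma l}$ with $\kappa_{\gamma l}\geq0$, $\sum_l\kappa_{\gamma l}\leq1$, and bounded families $(x_{\gamma l})$ and $(f_{\gamma l})$. By \eqref{eq:Nuclear} and \eqref{eq:AlphaBeta}, $r_\gamma$ acts on $M$ as $\alpha_\gamma\beta_\gamma$, where the maps $\beta_\gamma:M\to\ell^2$ are equibounded. For $s\in R$, the operator $\beta_\gamma s\alpha_{\gamma'}$ has the matrix entries $\kappa_{\gamma l}^{1/2}\,(f_{\gamma l},sx_{\gamma'l'})\,\kappa_{\gamma'l'}^{1/2}$. Its Hilbert--Schmidt norm therefore satisfies
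\begin{equation}
\label{eq:HS}
  \sup_{\gamma,\gamma'}\;\sup_{s\in D}\;\|\beta_\gamma s\alpha_{\gamma'}\|_2<\infty\qquad\text{for every bounded }D\subset R\,.
\end{equation}
Since $\alpha_\gamma\beta_\gamma I\subset I$ and $I$ is closed, $\alpha_\gamma$ maps $\overline{\beta_\gamma I}$ into $I$. So both maps descend to maps between $\bar M$ and the Hilbert space $H_\gamma:=\ell^2/\overline{\beta_\gamma I}$. From now on, $\alpha_\gamma$ and $\beta_\gamma$ denote the descended maps. Passing to Hilbert space quotients does not increase the Hilbert--Schmidt norm, so \eqref{eq:HS} still holds.

In the fourth step, we show that for $n\geq2$ and all $\gamma_1,\ldots,\gamma_n$ the multilinear form
\begin{equation*}
  \tau(s_1,\ldots,s_n):=\Tr\bigl((\beta_{\gamma_1}s_1\alpha_{\gamma_2})(\beta_{\gamma_2}s_2\alpha_{\gamma_3})\cdots(\beta_{\gamma_n}s_n\alpha_{\gamma_1})\bigr)
\end{equation*}
on $R$ vanishes. It is defined and bounded by \eqref{eq:HS}. By (B2), we may therefore assume that the $s_i$ are elementary tensors. The operator under the trace is $\beta_{\gamma_1}s\alpha_{\gamma_1}$, where $s=s_1r_{\gamma_2}s_2\cdots r_{\gamma_n}s_n$. If $\xi$ were an eigenvector for a non-zero eigenvalue, then $\alpha_{\gamma_1}\xi\in\bar M$ would be an eigenvector of the elementary tensor $r_{\gamma_1}s$ for the same eigenvalue. The first step excludes this. By Lidskii's theorem, the trace is zero.

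In the last step, we consider the operator $K$ on the Hilbert space $\bigoplus_\gamma H_\gamma$ and the vector $\zeta$ given by
\begin{equation*}
  K_{\gamma\gamma'}:=(w_\gamma w_{\gamma'})^{1/2}\,\beta_\gamma\,p_{i_\gamma j_{\gamma'}}\,\alpha_{\gamma'}\,,\qquad\zeta_\gamma:=w_\gamma^{1/2}\,\beta_\gamma\bar m_{i_\gamma}\,.
\end{equation*}
The vector $\zeta$ is square summable. By \eqref{eq:HS}, $\|K_{\gamma\gamma'}\|_2\leq C(w_\gamma w_{\gamma'})^{1/2}$ for some constant $C$. So $K$ is Hilbert--Schmidt, and for $n\geq2$ the series
\begin{equation*}
  \Tr K^n=\sum_{\gamma_1,\ldots,\gamma_n}\Tr\bigl(K_{\gamma_1\gamma_2}\cdots K_{\gamma_n\gamma_1}\bigr)
\end{equation*}
converges absolutely. Its terms vanish by the fourth step, so $K$ has no non-zero eigenvalue. On the other hand, \eqref{eq:FixedPoint} gives
\begin{equation*}
  (K\zeta)_\gamma=w_\gamma^{1/2}\,\beta_\gamma\sum_{\gamma'}w_{\gamma'}\,p_{i_\gamma j_{\gamma'}}\,r_{\gamma'}\,\bar m_{i_{\gamma'}}=\zeta_\gamma\,.
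\end{equation*}
We conclude that $\zeta=0$, and so $w_\gamma r_\gamma\bar m_{i_\gamma}=w_\gamma^{1/2}\alpha_\gamma\zeta_\gamma=0$ for all $\gamma$. By \eqref{eq:FixedPoint} all $\bar m_h$ vanish, and by \eqref{eq:DualBasis} $\bar M=0$.
\end{proof}

\subsection{Proof of the classification over a point}

A dense ideal of a bornological algebra can be proper. The next two lemmas use the finite rank of $Z$ to pass from density to a Morita equivalence.

\begin{Lemma}
\label{lem:Span}
Let $A$ be a fully dualizable algebra over a point; let $\mathcal{E}$ be a set of idempotents that generates a dense ideal. Then $Z$ is spanned by the elements $n\otimes e$ with $n\in N$ and $e\in\mathcal{E}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:VectorBundle}~(ii), $Z$ is finite dimensional, so the span $Z'$ of these elements is closed. For fixed $n$, the subspace $\{m\in M\mid n\otimes m\in Z'\}$ is closed. It contains all $aeb$, since $n\otimes aeb=n(a\otimes b)\otimes e$. Hence it is all of $M$. The elements $n\otimes m$ span a dense subspace of $Z$, so $Z'=Z$.
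\end{proof}

\begin{Lemma}
\label{lem:Corner}
Let $A$ be a fully dualizable algebra over a manifold $U$. Assume that $\eta=\sum_{k=1}^dn_k\otimes e_k$ for sections $n_k$ of $N$ and idempotent sections $e_k$ of $A$. Then $A$ is Morita equivalent to the matrix algebra $\bigoplus_{k,l}e_kAe_l$.
\end{Lemma}

\begin{proof}
The modules $E:=\bigoplus_kAe_k$ and $F:=\bigoplus_ke_kA$ are smooth, being direct summands of $A^d$. Let $\mu(x\otimes y):=\sum_kx_ky_k$. The map
\begin{equation*}
  \sigma:A\longrightarrow E\otimes F\,,\qquad\sigma(m):=\sum_k\langle m,n_k\rangle\cdot(e_k\otimes e_k)
\end{equation*}
is a bimodule morphism. By the triangle identity, $\mu\sigma(m)=\sum_k\langle m,n_k\rangle e_k=m$. Since $A$ is self-induced, $F\otimes_AE\cong\bigoplus_{k,l}e_kAe_l$. The claim follows from Lemma~\ref{lem:Context}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Point}]
Assume (i). By Proposition~\ref{prop:Generate} and Lemma~\ref{lem:Span}, $\eta$ is a finite sum as in Lemma~\ref{lem:Corner}. So $A$ is Morita equivalent to the unital algebra $B=\bigoplus_{k,l}e_kAe_l$, which is finite dimensional by Lemma~\ref{lem:VectorBundle}~(iii). Since $B$ is fully dualizable, it is separable by Lemma~\ref{lem:Separable}, hence semisimple. This proves (ii).

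Assume (ii). We can choose the equivalence to be an adjoint equivalence. It consists of bimodules $E=\bigoplus_kE_k$ and $F=\bigoplus_kF_k$ with isomorphisms $\bigoplus_kE_k\hot F_k\cong A$ and $F\hot_AE\cong\C^n$. The second isomorphism gives non-zero pairings $F_k\times E_k\to\C$. The triangle identities say that $x\otimes y\in E_k\hot F_k$ acts on $E_k$ by $x'\mapsto(y,x')x$, and by zero on the other summands. This proves (iii).

Finally, non-zero pairings have sections. So (iii) implies (ii) by Lemma~\ref{lem:Context} applied to the algebra $\C^n$, and (ii) implies (i).
\end{proof}

\subsection{Proof of local splitting}

We now prove the implication (i) $\Rightarrow$ (ii) of Theorem~\ref{thm:Main}. Let $A$ be fully dualizable over $G$ and $x\in G_0$. The fiber $A_x$ is fully dualizable, with the fibers of the data (D1) and (D2). We write it as in Theorem~\ref{thm:Point}~(iii) and choose $\epsilon_k=x_k\otimes y_k\in E_k\hot F_k$ with $(y_k,x_k)=1$. These are idempotents that generate a dense ideal and satisfy
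\begin{equation*}
  \epsilon_kA_x\epsilon_k=\C\epsilon_k\,,\qquad\epsilon_kA_x\epsilon_l=0\quad\text{for }k\neq l\,.
\end{equation*}
By Lemma~\ref{lem:Riesz}~(ii), they extend to idempotent sections $e_1,\ldots,e_n$ over a neighborhood $U$ of $x$.

By Lemma~\ref{lem:VectorBundle}~(iii), $e_kAe_l$ is a vector bundle over $U$. Its fiber at $x$ is $\epsilon_kA_x\epsilon_l$. After shrinking $U$, the bundle $e_kAe_l$ is therefore zero for $k\neq l$, and $e_kAe_k$ is a line bundle trivialized by $e_k$. So the matrix algebra $\bigoplus_{k,l}e_kAe_l$ is isomorphic to $\one_U^n$.

By Lemma~\ref{lem:VectorBundle}~(ii), $Z$ is a vector bundle as well. Its fiber at $x$ is $N_x\hot_{R_x}M_x$. By Lemma~\ref{lem:Span}, this fiber has a basis of elements of the form $n\otimes\epsilon_k$. Since $N\to N_x$ is surjective, the basis extends to a frame of sections $n\otimes e_k$, after shrinking $U$ again. Expanding $\eta$ in this frame, we obtain $\eta=\sum_kn_k\otimes e_k$ with sections $n_k$ of $N$ over $U$. Lemma~\ref{lem:Corner} now shows that $A|_U\simeq\one_U^n$. \qed

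\subsection{Proof of the global classification}
\label{sec:Global}

A smooth module of $\one_U^n$ is an $n$-tuple of modules over $U$. A smooth bimodule is a matrix of modules over $U$, and composition is matrix multiplication.

\begin{Lemma}
\label{lem:Permutation}
Let $U$ be connected and non-empty. If there is a Morita equivalence $\one_U^n\simeq\one_U^m$, then $n=m$, and the equivalence is a permutation matrix of line bundles.
\end{Lemma}

\begin{proof}
An entry of the matrix is the composition of the equivalence with the inclusion of a factor and the projection onto a factor. All three have adjoints. So the entries are dualizable, hence vector bundles by Lemma~\ref{lem:VectorBundle}~(ii). The matrices of ranks of the equivalence and its inverse are inverse to each other and have entries in $\Z_{\geq0}$. Therefore they are permutation matrices.
\end{proof}

Let $A$ be a locally split algebra over $G$. By Lemma~\ref{lem:Permutation}, any two local splittings differ by a locally constant permutation. We use these permutations to glue the manifolds $U\times\{1,\ldots,n\}$ to a covering $Y_A\to G_0$. The construction commutes with pullbacks and is functorial for Morita equivalences. So the isomorphism $s^*A\cong t^*A$ makes $Y_A$ a finite covering of $G$.

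Let $f:S\to G_0$ be smooth. A \textbf{line module} over $f$ is a smooth left $f^*A$-module $E$ that corresponds, under local splittings, to a tuple of vector bundles of total rank one. By Lemma~\ref{lem:Permutation}, this does not depend on the splittings. The position of the non-zero entry defines a smooth lift $S\to Y_A$ of $f$, the \textbf{support} of $E$. By Lemma~\ref{lem:AdjointLocal}, $E$ has a dual right module $E^\vee$ with an evaluation $E\otimes E^\vee\to f^*A$. In a local splitting, $E^\vee$ is the dual line bundle. So for a second line module $E'$, the module $E^\vee\otimes_{f^*A}E'$ is a line bundle where the two supports agree and zero elsewhere.

\begin{Definition}
An \textbf{atlas} of $A$ is an equivariant surjective submersion $P\to Y_A$ together with a $G$-equivariant line module $E$ over $P$ with this support. The \textbf{gerbe of the atlas} is the line bundle
\begin{equation*}
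  L:=\pr_1^*E^\vee\otimes_A\pr_2^*E\qquad\text{on }P\times_{Y_A}P
\end{equation*}
with the product induced by the evaluation.
\end{Definition}

Here we suppress the pullback of $A$. The dual $E^\vee$ is equivariant by Lemma~\ref{lem:AdjointLocal} for the groupoid $G\ltimes P$. In a local splitting, $L$ is the gerbe of Example~\ref{ex:TrivialGerbe}, so its product is an associative isomorphism. A Morita equivalence carries an atlas to an atlas with an isomorphic gerbe.

\begin{Lemma}
\label{lem:Atlas}
Every locally split algebra $A$ has an atlas. If $(P,L)$ is the gerbe of any atlas, then $A\simeq A(P,L)$.
\end{Lemma}

\begin{proof}
The sheets of countably many local splittings form an open cover $q:W\to Y_A$ with a line module $E_W$ of support $q$. Let $P=P_W$ be as in \eqref{eq:FreeP}. The projection $P\to W$ is $G$-invariant, so the pullback $E$ of $E_W$ is equivariant. It is a module of $\pr_1^*s^*A$, where $G$ acts only on the base. The action of $G$ on $A$ is an isomorphism $\pr_1^*s^*A\cong\pr_1^*t^*A$, which is equivariant by the cocycle condition. Since $t\circ\pr_1$ is the anchor of $P$, this makes $E$ an equivariant line module. Its support at $(g,w)$ is $g\cdot q(w)$. So $(P,E)$ is an atlas.

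Now let $(P,E)$ be any atlas, with anchor $\rho:P\to G_0$. By Lemma~\ref{lem:Operations}~(i),
\begin{equation*}
  \mathbf{E}:=\rho_!(E\otimes\Lambda)\,,\qquad\mathbf{F}:=\rho_!(E^\vee\otimes\Lambda)
\end{equation*}
are a smooth left and a smooth right $A$-module in $\Mod(G)$. Restriction to the diagonal, evaluation, and fiber integration define a bimodule morphism
\begin{equation*}
  \mu:\mathbf{E}\otimes\mathbf{F}\longrightarrow\rho_!(E\otimes E^\vee\otimes\Lambda\otimes\Lambda)\longrightarrow A\otimes\rho_!(\Lambda\otimes\Lambda)\longrightarrow A\,.
\end{equation*}
A local splitting gives an equivalence of the categories of bimodules, which carries $\mu$ to the morphism of Example~\ref{ex:TrivialGerbe}. So $\mu$ locally has bimodule sections, and Lemma~\ref{lem:Context} gives $A\simeq\mathbf{F}\otimes_A\mathbf{E}$.

By \eqref{eq:Kunneth}, $\mathbf{F}\otimes_A\mathbf{E}$ is the pushforward of $(\pr_1^*E^\vee\otimes_A\pr_2^*E)\otimes(\Lambda\boxtimes\Lambda)$ from $P\times_{G_0}P$. The first factor is $L$ on the open and closed subset $P\times_{Y_A}P$ and zero on its complement. The product of Lemma~\ref{lem:Context} evaluates and integrates over the middle variable, so it is the convolution product. We conclude that $\mathbf{F}\otimes_A\mathbf{E}\cong A(P,L)$.
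\end{proof}

\begin{Lemma}
\label{lem:Tautological}
Let $(P,L)$ be a gerbe on $Y$ and $A=A(P,L)$. Then $Y_A\cong Y$, and $A$ has an atlas whose gerbe is $(P,L)$.
\end{Lemma}

\begin{proof}
Let $E$ be the pushforward of $L\otimes\pr_1^*\Lambda$ along $\pr_2:P\times_YP\to P$. Convolution from the left makes it an equivariant module of the pullback of $A$. In the local splitting of Proposition~\ref{prop:GerbeSplit}, the sheets of $Y_A$ are the sheets of $Y$, and $E$ corresponds to the line bundle $J$. So $E$ is a line module, and its support induces an isomorphism $Y\cong Y_A$. This isomorphism is equivariant because $E$ is. Multiplication from the right is an equivariant isomorphism of modules $\pr_1^*E\otimes L\to\pr_2^*E$. Tensoring with $\pr_1^*E^\vee$ identifies $L$ with the gerbe of the atlas. The products agree because the product of $L$ is associative.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:Main}]
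Lemma~\ref{lem:Atlas} shows that (ii) implies (iii). It remains to prove the last statement.

Assume that $A(P,L)\simeq A(P',L')$. The equivalence induces an isomorphism $Y\cong Y'$. It carries the atlas of Lemma~\ref{lem:Tautological} of the second algebra to an atlas of the first. The disjoint union of the two atlases is again an atlas, and its gerbe restricts to $L$ and $L'$. So the gerbes are equivalent.

Conversely, let $L''$ be a gerbe on $P\sqcup P'$ that restricts to $L$ and $L'$. By Lemma~\ref{lem:Tautological}, $A(P\sqcup P',L'')$ has an atlas with gerbe $L''$. Its restrictions to $P$ and to $P'$ are atlases, too. By Lemma~\ref{lem:Atlas}, $A(P,L)\simeq A(P\sqcup P',L'')\simeq A(P',L')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Brauer}]
An invertible algebra is fully dualizable. A fully dualizable algebra is invertible if and only if the unit and counit of (D1) are isomorphisms, which is a local condition. By Lemma~\ref{lem:Permutation}, $\one_U^n$ is invertible only for $n=1$. So $A$ is invertible if and only if $Y_A=G_0$. Theorem~\ref{thm:Main} and Remark~\ref{rmk:H2} give a bijection $\Br(G)\cong H^2(G,\Cx)$. If $(P,E)$ and $(P',E')$ are atlases of $A$ and $A'$, then $(P\times_{G_0}P',E\boxtimes E')$ is an atlas of $A\otimes A'$ with gerbe $L\boxtimes L'$. So the bijection is a homomorphism.

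For proper $G$, the cohomology with values in the sheaf of smooth functions vanishes in positive degrees \cite[Proposition~1]{Crainic}. The exponential sequence then gives $H^2(G,\Cx)\cong H^3(BG,\Z)$.
\end{proof}

\section{Examples and applications}
\label{sec:Applications}

\subsection{Basic examples}

\begin{Example}[Failure of the approximation property]
\label{ex:NoAP}
Let $E\neq0$ be a Banach space. By Theorem~\ref{thm:Point}, $A=E\hot E^*$ is fully dualizable. If $E$ does not have the approximation property, then the map from $A$ to the operators on $E$ has a non-zero kernel, which annihilates $A$ from the left. So a fully dualizable algebra can have a non-zero ideal of square zero and no approximate unit.
\end{Example}

\begin{Example}[Unital algebras]
If a fully dualizable algebra $A$ over $G$ has a unit section, then $A=1A1$ is a vector bundle by Lemma~\ref{lem:VectorBundle}~(iii). Its fibers are semisimple by Lemma~\ref{lem:Separable}. In particular, the invertible unital algebras are the classical Azumaya bundles.
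\end{Example}

\begin{Example}[Manifolds]
For a manifold $X$ we obtain $\Br(X)\cong H^3(X,\Z)$. So every invertible bornological $\Cc(X)$-algebra has a Dixmier--Douady class, which determines it up to Morita equivalence. The generator of $\Br(S^3)\cong\Z$ is not torsion and has no unital representative.
\end{Example}

\begin{Example}[Conjugation action]
Let $K$ be a compact, simple, simply connected Lie group acting on itself by conjugation. The action groupoid is proper, so $\Br(K\ltimes K)\cong H^3_K(K,\Z)\cong\Z$.
\end{Example}

\begin{Example}[Lie groups]
A finite covering of a Lie group $\Gamma$ is a finite $\Gamma$-set. So a fully dualizable algebra with a smooth $\Gamma$-action is classified by a finite $\Gamma$-set together with a $\C^\times$-central extension of the stabilizer of each orbit. For example, $\Br(\Z^2)\cong\C^\times$. The $C^*$-algebraic Brauer group of \cite{KMRW} contains only the unit circle, which parametrizes the cocycles of the noncommutative tori.
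\end{Example}

\subsection{Groupoid convolution algebras}

We return to the convolution algebra $A(G)=\Cc(G_1)$ of \cite{AB}, viewed as an algebra over a point.

\begin{Proposition}
The algebra $A(G)$ is fully dualizable if and only if $G$ is Morita equivalent to a finite groupoid.
\end{Proposition}

\begin{proof}
The algebra of a finite groupoid is finite dimensional and semisimple. By \cite[Theorem~A]{AB}, Morita equivalent groupoids have Morita equivalent algebras. This proves one direction.

Assume that $A=A(G)$ is fully dualizable. Let $\Delta:A\to A\hot A$ be the bimodule section of Lemma~\ref{lem:Separable}. If a morphism $V\to V'$ of smooth left modules has a bounded linear section $\sigma_0$, then
\begin{equation*}
  V'\cong A\hot_AV'\xrightarrow{\ \Delta\otimes\id\ }A\hot V'\xrightarrow{\ \id\otimes\sigma_0\ }A\hot V\longrightarrow V
\end{equation*}
is an $A$-linear section.

First we show that the orbits are open. Let $x\in G_0$, with vanishing ideal $\mathfrak{m}\subset C^\infty(G_0)$. Let $V_k:=A\hot_{C^\infty(G_0)}C^\infty(G_0)/\mathfrak{m}^{k}$, where functions act on $A$ through $s$. These are smooth left $A$-modules, and $V_1=\Cc(s^{-1}(x))$. The map $V_2\to V_1$ has a bounded linear section, given by extending functions from $s^{-1}(x)$ \cite[Section~3.2]{AB}. So it has an $A$-linear section $\sigma$. Like every morphism of smooth left modules, $\sigma$ commutes with multiplication by $t^*\phi$ for $\phi\in C^\infty(G_0)$.

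Suppose that the orbit of $x$ is not open. Then $t:s^{-1}(x)\to G_0$ has constant rank less than $\dim G_0$. So there is a function $\phi$ with $d\phi_x\neq0$ such that $t^*\phi$ vanishes on a neighborhood of $1_x$ in $s^{-1}(x)$. Choose $v\in V_1$ supported in this neighborhood with $v(1_x)=1$. Then $(t^*\phi)v=0$, so $(t^*\phi)\sigma(v)=0$. But the differential at $1_x$ is well defined on $V_2$, and for this element it is $d(t^*\phi)_{1_x}\neq0$. This is a contradiction.

Since the orbits are open, we may replace $G$ with the disjoint union of its isotropy groups, one for each orbit. Let $\Gamma$ be one of them. Integration $\Cc(\Gamma)\to\C$ is a character and a surjection of smooth modules. An $A$-linear section gives a non-zero $b\in\Cc(\Gamma)$ with $a*b\in\C b$ for all $a$. Then all left translates of $b$ are multiples of $b$, so $\Gamma$ is compact. By the Peter--Weyl theorem, each irreducible representation of each isotropy group defines a non-zero central idempotent of $A$, and these are mutually orthogonal. The algebra of bimodule endomorphisms of $A$ is a Morita invariant, so it is finite dimensional by Theorem~\ref{thm:Point}. We conclude that there are finitely many orbits and that the isotropy groups are finite.
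\end{proof}

\end{document}
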